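\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sec}{Sec}

\begin{document}

\title{Separation of moduli stacks of projective manifolds\\ and sections of the normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the smooth nondegenerate subvarieties $X\subset\PP^N$ with $h^0(N_X(-2))\geq 2$ have a separated moduli stack over $\mathbb{Z}$. In characteristic $0$ one section suffices, and quadrics are the only exception. In particular, Benoist's separation theorem for complete intersections holds in an arbitrary ambient variety. The criterion also applies to Fano manifolds that are not K-semistable.
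\end{abstract}

\noindent\textbf{MSC classification:} 14D23, 14J45, 14J50, 14M10, 14N05

\section{Introduction}

We first recall the known ways of proving that a moduli stack of polarized varieties is separated. We then state a new criterion, which involves only the normal bundle.

\subsection{Separation of moduli spaces}

By a theorem of Matsusaka and Mumford \cite{MM}, smooth polarized varieties that are not birationally ruled have separated moduli. For the other varieties, finiteness of the automorphism groups is a necessary condition. Benoist raised the following problem (\cite{Ben}, Question 1.5).

\begin{question}\label{qFano}
Which moduli stacks of Fano manifolds with finite automorphism groups are separated?
\end{question}

He settled it for complete intersections in $\PP^N$: their moduli stack is separated over $\mathbb{Z}$, quadrics excepted (\cite{Ben}, Th\'eor\`eme 1.7). His proof compares the equations of lowest degree of two special fibres, monomial by monomial.

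The main general tool found since then is K-stability. In characteristic $0$, K-stable Fano varieties have separated moduli \cite{BX}. This hypothesis is hard to check. For smooth Fano complete intersections in $\PP^N$ other than quadrics it is a conjecture, known for instance for the general member \cite{CDG} and for cubic and quartic hypersurfaces (see \cite{LX}). For complete intersections in other varieties it may fail (Example \ref{exK}).

Our criterion uses the space $H^0(X,N_X(-2))$, where $N_X$ is the normal bundle of $X$ in $\PP^N$. Sections of negative twists of $N_X$ are classically used to study the deformations of the cone over $X$ \cite{Sch} and the extensions of $X$ \cite{Lv}. For example, if $X$ is a section of some variety by a hypersurface of degree $d\geq2$, then $N_X(-d)$ has a nonzero section.

\subsection{Statement of the theorems}

Fix integers $N>n\geq1$ and a Hilbert polynomial of degree $n$. Let $\cH$ be the open subscheme of the Hilbert scheme of $\PP^N_{\mathbb{Z}}$ parametrizing subvarieties that are smooth, geometrically connected and nondegenerate, that is, contained in no hyperplane. Set $\cM=[PGL_{N+1}\backslash\cH]$. Let $\cM_i\subset\cM$ be the reduced closed substack on which $h^0(X,N_X(-2))\geq i$.

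\begin{thm}\label{main}
The stack $\cM_2$ is separated over $\Spec(\mathbb{Z})$.
\end{thm}

A complete intersection of degrees $d_1,\dots,d_c\geq2$ has $N_X(-2)=\bigoplus\OO_X(d_i-2)$. It lies in $\cM_2$ unless it is a quadric, so Theorem \ref{main} contains Benoist's separation theorem. Quadrics show that $\cM_2$ cannot be replaced by $\cM_1$. In characteristic $0$ they are the only obstacle.

\begin{thm}\label{main0}
The stack $\cM_{1,\mathbb{Q}}$ is separated, unless it parametrizes quadric hypersurfaces.
\end{thm}

This statement is false in every positive characteristic (Example \ref{exp}). If the section comes from an ambient variety, however, no assumption on the characteristic is needed.

\begin{thm}\label{ambient}
Let $R$ be a discrete valuation ring with fraction field $K$. Let $\cY,\cY'\subset\PP^N_R$ be closed subschemes, flat over $R$, with geometrically integral nondegenerate fibres of dimension $n+c$, where $c\geq1$. Let $\cX\subset\cY$ and $\cX'\subset\cY'$ be cut out by $c$ equations of degrees $d_1,\dots,d_c\geq2$, and be smooth over $R$ with geometrically connected fibres of dimension $n$.

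Unless $\cY=\PP^N_R$ and $\cX$ is a quadric, every element of $PGL_{N+1}(K)$ that sends $(\cY_K,\cX_K)$ to $(\cY'_K,\cX'_K)$ belongs to $PGL_{N+1}(R)$.
\end{thm}

The ambient variety may be singular away from $\cX$, may have a large automorphism group, and may jump between the two families. Theorem \ref{ambient} applies, for example, to all smooth positive-dimensional complete intersections of degrees $\geq2$ in Grassmannians, flag varieties and projective toric varieties, with respect to any very ample line bundle.

Two consequences follow. The first gives a characterization of quadrics.

\begin{cor}\label{aut}
Let $X\subset\PP^N$ be smooth, connected and nondegenerate, of dimension $n$ over an algebraically closed field. If its group of projective automorphisms is infinite, then $h^0(N_X(-2))\leq1$. In characteristic $0$, one has $H^0(N_X(-2))=0$ unless $X$ is a quadric hypersurface.
\end{cor}

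The second is an intrinsic criterion for Question \ref{qFano}.

\begin{cor}\label{Fano}
In characteristic $0$, consider the pairs $(X,H)$, other than $(Q^n,\OO(1))$, where $X$ is a Fano manifold of dimension $n\geq3$, $H$ is very ample, and
$$H^1(X,T_X\otimes H^{-2})\neq0.$$
Their moduli stack is a separated Deligne--Mumford stack, and has a separated coarse moduli space.
\end{cor}

When $-K_X=2H$, the condition reads $h^{n-1,1}(X)\neq0$. Prime Fano threefolds of degree $10$ are quadric sections of fourfolds \cite{Muk}, so the corollary also answers Question 1.4 of \cite{Ben}. That case already follows from the work of Debarre and Kuznetsov \cite{DK}.

The same method gives two further criteria (Theorem \ref{variants}). One of them, in the spirit of \cite{MM}, asks that $K_X+\delta H$ be big, where $\delta$ is the secant defect of $X$.

These conditions are sufficient, not necessary, so Question \ref{qFano} remains open in general. We prove nothing about the K-stability conjecture recalled above, nor about the quasi-projectivity of the coarse spaces.

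Section 2 proves Theorems \ref{main} and \ref{main0}. Section 3 contains the applications, the variants and the examples.

\section{Separation}

From now on, $R$ is a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$. If $\cX$ is an $R$-scheme, $X$ is its generic fibre and $X_0$ its special fibre. More generally, an index $0$ denotes reduction modulo $t$.

\subsection{Introduction}

\subsubsection{Statement of the theorem}

Let $\cH_i\subset\cH$ be the inverse image of $\cM_i$. The stack $\cM_i$ is separated if and only if the action map $PGL_{N+1}\times\cH_i\to\cH_i\times\cH_i$ is proper. The valuative criterion of properness may be tested on rings such as $R$ (\cite{EGA}, 7.3.8 and 7.3.9). Theorems \ref{main} and \ref{main0} therefore follow from the next statement.

\begin{thm}\label{val}
Let $\cX,\cX'\in\cH(R)$, and let $f\in PGL_{N+1}(K)$ send $X$ to $X'$. Assume that $f\notin PGL_{N+1}(R)$.
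\begin{enumerate}[(i)]
\item One has $h^0(X,N_X(-2))\leq1$.
\item If equality holds and $k$ has characteristic $0$, then $X$ is a quadric hypersurface.
\end{enumerate}
\end{thm}

We fix such $\cX$, $\cX'$ and $f$ for the rest of this section. The situation is symmetric in $\cX$ and $\cX'$, and we use the mirror image of each lemma without further comment.

\subsubsection{Plan of the proof}

As in \cite{Ben}, \S2.3, we diagonalize $f$, so that $f$ and $f^{-1}$ specialize to linear projections. Their images are subvarieties $Z'\subset X'_0$ and $Z\subset X_0$.

The new point is Proposition \ref{transport}: transport by $f$ identifies the lattices of sections of $N(-2)$ on the two models. A nonzero section then constrains the tangent spaces of $X_0$ along $Z$. In \S\ref{centres}, a Chern class computation turns this constraint into the statement that $Z$ and $Z'$ are linear spaces of the same dimension. We conclude in \S\ref{end}.

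\subsection{Generalities on normal bundles}

Let $C$ be the punctured affine cone over $\cX$, that is, the inverse image of $\cX$ in the complement of the zero section of $\mathbb{A}^{N+1}_R$. It is smooth over $R$. Its relative tangent bundle $T$ is a subbundle of rank $n+1$ of $\OO_C^{N+1}$, and $T_{\lambda P}=T_P$ for every point $P$ and every invertible scalar $\lambda$.

The quotient $\cN=\OO_C^{N+1}/T$ is the pullback of $N_{\cX}(-1)$. Hence a section of $N_{\cX}(-2)$ is the same as a section $\sigma$ of $\cN$ satisfying
\begin{equation}\label{hom}
\sigma(\lambda P)=\lambda^{-1}\sigma(P).
\end{equation}

Set $M=H^0(\cX,N_{\cX}(-2))$. This is a free $R$-module of rank $h^0(X,N_X(-2))$, and $M/tM$ injects into $H^0(X_0,N_{X_0}(-2))$. We define $C'$, $T'$, $\cN'$ and $M'$ in the same way from $\cX'$.

\subsection{Projective automorphisms}

\subsubsection{Description of $f$}\label{descr}

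Apply the theorem on elementary divisors to a matrix of $f$. After changing coordinates over $R$ on both sides, $f$ is induced by
$$g=\mathrm{diag}(t^{a_0},\dots,t^{a_N}),\qquad \min a_i=0,\qquad \max a_i=e.$$
Since $f\notin PGL_{N+1}(R)$, we have $e\geq1$. The matrix $g'=t^eg^{-1}$ induces $f^{-1}$. Both matrices have coefficients in $R$, and
$$gg'=g'g=t^e.$$

The reduction of $g$ is the coordinate projection $\pi^+$ onto the subspace $U^+\subset k^{N+1}$ indexed by the $i$ with $a_i=0$. The reduction of $g'$ is the projection $\pi^-$ onto the subspace $U^-$ indexed by the $i$ with $a_i=e$. We have $\pi^+\pi^-=\pi^-\pi^+=0$.

Let $\Omega'\subset C'$ be the complement of $\{t=0,\ \pi^-=0\}$. As $X'_0$ is integral and nondegenerate, the removed subset has codimension $\geq2$ in $C'$. By flatness, $g'$ defines a morphism $\Omega'\to C$. Likewise, $g$ defines a morphism $\Omega\to C'$, where $\Omega\subset C$ is the complement of $\{t=0,\ \pi^+=0\}$.

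\subsubsection{Transport of sections}

At a point $Q$ of the generic fibre of $C'$, one has $g(T_{g'Q})=T'_{t^eQ}=T'_Q$. Since $\cN'$ has no $t$-torsion, it follows that
\begin{equation}\label{tangent}
g(g'^*T)\subset T'\quad\text{on all of }\Omega'.
\end{equation}
Thus $g$ induces a morphism of vector bundles $g'^*\cN\to\cN'$ on $\Omega'$.

\begin{prop}\label{transport}
The formula $(\Phi\sigma)(Q)=g\,\sigma(g'Q)$ defines an isomorphism of $R$-modules $\Phi:M\to M'$.
\end{prop}

\begin{proof}
By \eqref{tangent}, the formula defines a section of $\cN'$ on $\Omega'$. It extends to $C'$, because $C'$ is regular and $C'\setminus\Omega'$ has codimension $\geq2$. It satisfies \eqref{hom}, so it belongs to $M'$.

In the same way, $(\Phi'\sigma')(P)=g'\sigma'(gP)$ defines a map $\Phi':M'\to M$. On the generic fibre, \eqref{hom} gives
$$(\Phi'\Phi\sigma)(P)=g'g\,\sigma(g'gP)=t^e\sigma(t^eP)=\sigma(P).$$
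Hence $\Phi'\Phi$ is the identity, and so is $\Phi\Phi'$ by symmetry.
\end{proof}

\subsubsection{Specialization of $f$}

Let $Z$ be the closure of the image of $X'_0$ under the projection $\pi^-$. Let $Z'$ be the closure of the image of $X_0$ under $\pi^+$. We give both their reduced structure. They are integral, and
$$Z\subset X_0\cap\PP(U^-),\qquad Z'\subset X'_0\cap\PP(U^+).$$
Here projective spaces parametrize lines. Since the special fibres are nondegenerate, $Z$ spans $\PP(U^-)$ and $Z'$ spans $\PP(U^+)$.

We use the same letter for a point and for a vector representing it. For $z\in Z$ and $z'\in Z'$, set
$$E_z=\pi^+(T_z)\subset U^+,\qquad E'_{z'}=\pi^-(T'_{z'})\subset U^-.$$
Let $x'\in C'_0$ be such that $z=\pi^-x'\neq0$. Reducing \eqref{tangent} and the definition of $\Phi$ modulo $t$ gives
\begin{equation}\label{red}
E_z\subset T'_{x'},\qquad (\Phi\sigma)_0(x')\equiv\pi^+\sigma_0(z)\pmod{T'_{x'}}.
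\end{equation}

\begin{lemma}\label{nonzero}
Let $\sigma\in M\setminus tM$. For general $z\in Z$, the element $\pi^+\sigma_0(z)$ of $U^+/E_z$ is nonzero.
\end{lemma}

\begin{proof}
By Proposition \ref{transport}, $\Phi\sigma\notin tM'$. So $(\Phi\sigma)_0(x')\neq0$ for general $x'\in C'_0$. Apply \eqref{red}, and note that $\pi^-$ maps $X'_0$ dominantly to $Z$.
\end{proof}

The next lemma will be used with $\cY=\cX$ in this section, and with a larger $\cY$ in \S\ref{ci}.

\begin{lemma}\label{hensel}
Let $\cY\supset\cX$ and $\cY'\supset\cX'$ be closed subschemes of $\PP^N_R$ with $f(Y)=Y'$. Assume that $\cY$ is smooth over $R$ along $\cX$. Let $x'\in C'_0$ be such that $z=\pi^-x'\neq0$, and let $\xi$ be tangent at $z$ to the cone over $Y_0$. Then $x'+\pi^+\xi\in Y'_0$.
\end{lemma}

\begin{proof}
By Hensel's lemma, $x'$ lifts to a point $Q\in C'(R)$. Then $P=g'Q\in C(R)$ lifts $z$. As $2e\geq e+1$, the vector $P+t^e\xi$ is a point of the cone over $\cY$ with values in $R/t^{e+1}$. By smoothness it lifts to an $R$-point $P_1$. The vector
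$$g'^{-1}P_1=Q+g\,\frac{P_1-P}{t^e}$$
lies on the cone over $Y'$ and has coordinates in $R$. Its reduction is $x'+\pi^+\xi$, which is nonzero because its image under $\pi^-$ is $z$.
\end{proof}

\begin{lemma}\label{incidence}
\begin{enumerate}[(i)]
\item For every $z\in Z$, one has $\PP(E_z)\subset Z'$.
\item If $z\in Z$ is general and $z'\in\PP(E_z)$, then $z\in E'_{z'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\xi\in T_z$. Since $C_0$ is smooth, it contains a formal arc $z+s\xi+O(s^2)$. As $\pi^+z=0$, the image of this arc under $\pi^+$ is $s\pi^+\xi+O(s^2)$. This image lies in the affine cone over $Z'$. Divide by $s$ and set $s=0$.

(ii) Write $z=\pi^-x'$ with $x'\in C'_0$. By Lemma \ref{hensel}, $X'_0$ contains the line joining $x'$ and $z'$. Hence $x'\in T'_{z'}$, and $z=\pi^-x'\in E'_{z'}$.
\end{proof}

\subsection{Study of $Z$ and $Z'$}\label{centres}

If $M=0$, Theorem \ref{val} holds. We now assume that $M\neq0$, and we fix $\sigma\in M\setminus tM$. Let $r$ be the dimension of $E_z$ for general $z\in Z$, and let $r'$ be that of $E'_{z'}$ for general $z'\in Z'$.

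\subsubsection{Dimensions}

For general $z$, let $G_z\subset U^+$ be spanned by $E_z$ and $\pi^+\sigma_0(z)$. It has dimension $r+1$ by Lemma \ref{nonzero}. Let $\nu:\widetilde Z\to Z$ be the normalization of the closure of the graph of $z\mapsto(E_z,G_z)$. This projective variety carries subbundles
$$E\subset G\subset U^+\otimes\OO_{\widetilde Z}$$
of ranks $r$ and $r+1$. Their duals $E^*$ and $G^*$ are globally generated.

The projection $\pi^+$ sends the tangent spaces of $C_0$ into $E$ at the general point of $\widetilde Z$, hence at every point. So $\sigma_0$ induces a morphism $\nu^*\OO(1)\to(U^+\otimes\OO)/E$. This morphism is nonzero, and it factors through the line subbundle $G/E$. Writing $h=c_1(\nu^*\OO(1))$, we obtain
\begin{equation}\label{c1}
c_1(G/E)=h+B,
\end{equation}
where $B$ is an effective Cartier divisor, possibly zero.

\begin{lemma}\label{dims}
One has $r=r'=\dim Z=\dim Z'$, and $\deg c_r(E^*)>0$.
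\end{lemma}

\begin{proof}
Set $m=\dim Z$ and $\gamma_j=c_j(E^*)\cdot h^{m-j}$ for $0\leq j\leq m$. By the Whitney formula and \eqref{c1}, for $1\leq j\leq m$,
\begin{equation}\label{whitney}
\gamma_j-\gamma_{j-1}=c_j(G^*)\cdot h^{m-j}+B\cdot c_{j-1}(E^*)\cdot h^{m-j}.
\end{equation}
Products of Chern classes of globally generated bundles have nonnegative degree on effective cycles (\cite{Ful}, Example 12.1.7). The right-hand side is therefore nonnegative, and $\gamma_m\geq\gamma_0=\deg Z>0$. In particular $c_m(E^*)\neq0$, so $r\geq\dim Z$.

By Lemma \ref{incidence} (i), $r\leq\dim Z'+1$. If equality held, we would have $Z'=\PP(E_z)$ for general $z$. Since $Z'$ spans $\PP(U^+)$, this would give $E_z=U^+$, contradicting Lemma \ref{nonzero}. Thus
$$\dim Z\leq r\leq\dim Z'.$$
By symmetry $\dim Z'\leq r'\leq\dim Z$, and the four integers are equal.
\end{proof}

\subsubsection{Linearity}

\begin{prop}\label{linear}
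One has $Z=\PP(U^-)$ and $Z'=\PP(U^+)$. In particular, $U^-$ and $U^+$ have dimension $r+1$, and $G_z=U^+$ for general $z\in Z$.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $Z'$. As $Z'$ spans $\PP(U^+)$, we need only show that it is linear. This is clear if $r=0$.

Suppose that $r\geq2$. Since $c_r(E^*)\neq0$, every section of $E^*$ vanishes somewhere. So every hyperplane of $\PP(U^+)$ contains the projectivization of some fibre of $E$. By Lemma \ref{incidence} (i) and continuity, this $\PP^{r-1}$ lies in $Z'$. By Bertini's theorem (\cite{Jou}, Th\'eor\`eme 6.3), a general hyperplane section of $Z'$ is integral. It is therefore equal to a $\PP^{r-1}$, and $\deg Z'=1$.

Suppose that $r=1$. Then $Z$ and $Z'$ are curves, and Lemma \ref{incidence} (i) gives rational maps
$$\alpha:Z\dashrightarrow Z',\ z\mapsto\PP(E_z),\qquad \alpha':Z'\dashrightarrow Z,\ z'\mapsto\PP(E'_{z'}).$$
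The map $\alpha$ is not constant, because $\deg E^*>0$. By Lemma \ref{incidence} (ii), $\alpha'\circ\alpha$ is the identity. Hence $\alpha$ is birational, and $\deg E^*=\deg Z'$. Equation \eqref{whitney} now reads
$$\deg Z'-\deg Z=\deg G^*+\deg B.$$
So $\deg Z'\geq\deg Z$. By symmetry these degrees are equal, and $\deg G^*=0$. The subspace $G_z\subset U^+$ is then independent of $z$, and $Z'$ is the line $\PP(G_z)$.
\end{proof}

\begin{lemma}\label{pairing}
There is a nonzero linear map $\varepsilon:U^-\to(U^+)^*$ such that $E_z=\Ker\varepsilon(z)$ for general $z\in U^-$.
\end{lemma}

\begin{proof}
If $r=0$, any nonzero linear map will do. Assume that $r\geq1$. By Proposition \ref{linear}, $E_z$ is a hyperplane of $U^+$ for general $z$. Write $E_z=\Ker\varepsilon(z)$, where the coordinates of $\varepsilon$ are coprime homogeneous polynomials of some degree $a$. We have $a\geq1$, since $c_r(E^*)\neq0$.

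The polynomial $\langle\varepsilon(z),z'\rangle$ is linear in $z'$ with coprime coefficients, so it is irreducible. It defines an integral divisor $I\subset Z\times Z'$ of bidegree $(a,1)$, which dominates both factors. Symmetrically, the hyperplanes $E'_{z'}$ define an integral divisor $I'$ of bidegree $(1,a')$. Lemma \ref{incidence} (ii) shows that a general point of $I$ lies on $I'$. Hence $I=I'$ and $a=1$.
\end{proof}

\subsection{End of the proof}\label{end}

\begin{proof}[Proof of Theorem \ref{val} (i)]
The linear form $\varepsilon(z)\circ\pi^+$ vanishes on $T_z$ for general $z\in U^-\setminus\{0\}$, hence for all such $z$. For any $\tau\in M$, the formula
$$z\longmapsto\langle\varepsilon(z),\pi^+\tau_0(z)\rangle$$
thus defines a regular function on $U^-\setminus\{0\}$. By \eqref{hom} it is homogeneous of degree $0$, so it is a constant $\lambda(\tau)\in k$. The map $\lambda:M/tM\to k$ is linear, and it is injective by Lemma \ref{nonzero}. Hence $M$ has rank $1$.
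\end{proof}

\begin{proof}[Proof of Theorem \ref{val} (ii)]
We show that some hyperplane section of $X_0$ is a cone.

Let $\varepsilon':U^+\to(U^-)^*$ be given by the mirror image of Lemma \ref{pairing}, and set $\sigma'=\Phi\sigma$. By the proof of (i), we may scale $\varepsilon'$ so that $\langle\varepsilon'(z'),\pi^-\sigma'_0(z')\rangle=1$ for all $z'\neq0$. Let $x\in C_0$ be general, and set $z'=\pi^+x$. The mirror image of \eqref{red} reads
$$\Ker\varepsilon'(z')\subset T_x,\qquad\sigma_0(x)\equiv\pi^-\sigma'_0(z')\pmod{T_x}.$$
Consequently, every $b\in U^-$ is congruent to $\langle\varepsilon'(z'),b\rangle\,\sigma_0(x)$ modulo $T_x$.

Fix $b\in U^-$ such that the linear form $\ell(x)=\langle\varepsilon'(\pi^+x),b\rangle$ is nonzero. By continuity,
\begin{equation}\label{ident}
b\equiv\ell(x)\,\sigma_0(x)\pmod{T_x}\qquad\text{for all }x\in C_0.
\end{equation}
Note that $\ell(b)=0$, and that $b\in X_0$ by Proposition \ref{linear}.

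Let $D$ be the scheme $X_0\cap\{\ell=0\}$, and let $I_D$ be its saturated homogeneous ideal. We claim that $I_D$ is stable under the derivative $\partial_b$ in the direction $b$. Let $F\in I_D$. Locally on $\mathbb{A}_k^{N+1}\setminus\{0\}$, write $F=F_1+\ell F_2$, where $F_1$ vanishes on $C_0$. Since $\ell(b)=0$, we have $\partial_bF=\partial_bF_1+\ell\,\partial_bF_2$. By \eqref{ident}, the restriction of $\partial_bF_1$ to $C_0$ is $\ell\cdot dF_1(\sigma_0)$. So $\partial_bF\in I_D$, as claimed.

Choose new coordinates in which $b=(1,0,\dots,0)$. Let $F=\sum_{i\leq m}x_0^iF_i$ belong to $I_D$, with $F_i\in k[x_1,\dots,x_N]$. Then $m!\,F_m=\partial_b^mF\in I_D$. As $k$ has characteristic $0$, descending induction shows that all the $F_i$ lie in $I_D$. Thus $I_D$ is generated by homogeneous polynomials in $x_1,\dots,x_N$.

In the chart $x_0=1$, the ideal of $D$ is therefore homogeneous. It contains the equations of $X_0$, hence also their linear parts at the origin. This means that every linear form $\ell_1$ vanishing on $T_b$ belongs to $I_D$. The rational function $\ell_1/\ell$ is then regular on $X_0$, so it is constant. By nondegeneracy, $\ell_1$ is a multiple of $\ell$.

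We conclude that $T_b$ is a hyperplane, so $N=n+1$. Then $X$ is a hypersurface of some degree $d$, and $h^0(X,\OO_X(d-2))=1$ forces $d=2$.
\end{proof}

\section{Applications}

\subsection{Complete intersections in an arbitrary variety}\label{ci}

\begin{proof}[Proof of Theorem \ref{ambient}]
After a faithfully flat extension, we may assume that $R$ is complete with algebraically closed residue field. Each fibre of $\cX$ is smooth, of codimension $c$ in the corresponding fibre of $\cY$, and defined there by $c$ equations. Hence $\cY$ is smooth over $R$ along $\cX$, and $N_{\cX/\cY}=\bigoplus\OO(d_i)$ is a subbundle of $N_{\cX}$. The same holds for $\cX'$.

Let us check that $X_0$ is nondegenerate. A nonzero linear form does not vanish on the integral variety $Y_0$. If it vanished on $X_0$, it would do so to some finite order $j\geq1$ in $Y_0$. It would then give a nonzero section of $\mathrm{Sym}^j(N_{X_0/Y_0}^*)(1)$, which is a sum of negative line bundles. This is impossible. So $\cX\in\cH(R)$, and likewise $\cX'\in\cH(R)$.

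Suppose that $f$ sends $(Y,X)$ to $(Y',X')$ and that $f\notin PGL_{N+1}(R)$. Theorem \ref{val} (i) forces $c=1$ and $d_1=2$. Let $\sigma\in M\setminus tM$ be a generator of $N_{\cX/\cY}(-2)\simeq\OO_{\cX}$.

The tangent space at $z\in Z$ to the cone over $Y_0$ is spanned by $T_z$ and $\sigma_0(z)$. For general $z$, Proposition \ref{linear} shows that $\pi^+$ maps this space onto $U^+$. By Lemma \ref{hensel}, $Y'_0$ contains the join $J$ of $X'_0$ and $\PP(U^+)$.

The variety $X'_0$ is smooth and not linear, so it is not a cone. Hence $\dim J>n$, and $J=Y'_0$. Thus $Y'_0$ is a cone whose vertex contains $\PP(U^+)=Z'$. But $Z'\subset X'_0$, so $Y'_0$ is smooth along $Z'$. It follows that $Y'_0$ is linear, and so equal to $\PP^N_k$. Then $\cY=\PP^N_R$ and $\cX$ is a quadric.
\end{proof}

\subsection{Automorphisms and the Deligne--Mumford property}

\begin{proof}[Proof of Corollary \ref{aut}]
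The group scheme of projective automorphisms of $X$ is the stabilizer of $[X]\in\cH$. If $[X]$ lies in a separated substack of $\cM$, this stabilizer is proper and affine, hence finite. Apply Theorems \ref{main} and \ref{main0}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Fano}]
By Kodaira vanishing, $H$ has no higher cohomology. Embedding by the complete linear system therefore identifies the stack of polarized Fano manifolds with $H$ very ample and given Hilbert polynomial with an open substack of some $\cM_{\mathbb{Q}}$. We leave aside $(\PP^n,\OO(1))$, which does not satisfy the hypothesis.

As $n\geq3$, Kodaira vanishing and the Euler sequence give $H^i(X,T_{\PP^N}|_X(-2))=0$ for $i=0,1$. Hence
$$H^0(X,N_X(-2))\simeq H^1(X,T_X\otimes H^{-2}),$$
and separation follows from Theorem \ref{main0}. The stabilizers are finite, and they are reduced because the characteristic is $0$. So the stack is Deligne--Mumford. The coarse space exists by \cite{KM}.
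\end{proof}

\subsection{Two variants}

Let $\Sec(X)$ be the secant variety of $X$, and let $\delta=2n+1-\dim\Sec(X)$ be its secant defect. Thus $\delta\geq2n+1-N$. Let $H$ be the hyperplane class.

\begin{thm}\label{variants}
Let $\cX,\cX'\in\cH(R)$, and let $f\in PGL_{N+1}(K)$ send $X$ to $X'$. Then $f\in PGL_{N+1}(R)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $N_X(-2)$ has a subsheaf whose determinant is big;
\item $K_X+\delta H$ is big.
\end{enumerate}
\end{thm}

Case (i) applies to transversal zero loci of sections of a bundle $\mathcal{E}$ on a smooth projective variety, when $\det(\mathcal{E}(-2))$ is ample.

\begin{proof}
Suppose that $f\notin PGL_{N+1}(R)$, and use the notation of \S\ref{descr}.

(i) Let $\rho$ be the rank of the subsheaf. For some $j\geq1$, the finite free $R$-module
$$\Lambda=H^0\bigl(\cX,\ (\textstyle\bigwedge^\rho(N_{\cX}(-2)))^{\otimes j}(-1)\bigr)$$
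is nonzero. Its elements are the sections of $(\bigwedge^\rho\cN)^{\otimes j}$ that are homogeneous of degree $-\rho j-1$. The construction of Proposition \ref{transport} gives maps $\Lambda\to\Lambda'\to\Lambda$. Their composite is multiplication by $t^{e\rho j}\,t^{-e(\rho j+1)}=t^{-e}$, which is absurd.

(ii) For $P\in\Omega(R)$, let $J(P)$ be the valuation of the determinant of $g:T_P\to T'_{gP}$. For $Q\in\Omega'(R)$, let $J'(Q)$ be that of $g':T'_Q\to T_{g'Q}$. Consider the saturated submodules
$$W=T_P\cap T_{g'Q},\qquad W'=T'_{gP}\cap T'_Q$$
of $R^{N+1}$.

The embedded tangent spaces at two general points of $X$ lie in the tangent space to $\Sec(X)$ at a general point of the line joining them. This is the easy half of Terracini's lemma, valid in every characteristic. By semicontinuity, any two affine tangent spaces meet in dimension $\geq\delta$. So $W$ has rank $\geq\delta$.

By \eqref{tangent}, $g(W)\subset W'$ and $g'(W')\subset W$, and the composite is $t^e$. The determinants of these two restrictions divide those defining $J(P)$ and $J'(Q)$. Therefore
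\begin{equation}\label{jac}
J(P)+J'(Q)\geq e\delta.
\end{equation}

Since $K_X+\delta H$ is big, there are integers $j\geq1$ and $b<j\delta$ such that $jK_X+bH$ has a nonzero section. View it as a $j$-canonical form $s$ on the generic fibre of $C$, multiplied by $\lambda^b$ under the homothety of ratio $\lambda$. Let $\ord$ denote the order of a relative pluricanonical form along the special fibre. The valuation of such a form at an $R$-point is at least its order, with equality when the reduction of the point is general. For $P$ and $Q$ with general reductions, we get
$$\ord(g'^*s)\geq\ord(s)+jJ'(Q),\qquad\ord(g^*g'^*s)\geq\ord(g'^*s)+jJ(P).$$
But $g^*g'^*s=t^{eb}s$. With \eqref{jac}, this gives $b\geq j\delta$, a contradiction.
\end{proof}

\subsection{Examples}

The first example shows that Theorem \ref{main0} requires characteristic $0$.

\begin{example}\label{exp}
In characteristic $p>0$, let $X\subset\PP^3$ be the smooth rational curve parametrized by $(1,u,u^{p+1},u^{p+2})$. It is preserved by a nontrivial action of $\mathbb{G}_m$. The covectors
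$$(0,u^p,-1,0)\qquad\text{and}\qquad(u^{p+2},-2u^{p+1},0,1)$$
vanish on its affine tangent spaces. After homogenization they are independent at every point of $\PP^1$. Hence $N_X(-1)=\OO_{\PP^1}(p)\oplus\OO_{\PP^1}(p+2)$. As $X$ has degree $p+2$, we get $h^0(N_X(-2))=1$. So $X$ defines a point of $\cM_1$ with infinite stabilizer.
\end{example}

The second shows that our results cannot be deduced from K-stability.

\begin{example}\label{exK}
Let $Y$ be the blow-up of $\PP^{n+1}_{\mathbb{C}}$ along a linear subspace of codimension $5$, with $n\geq6$. Let $L$ be the pullback of the hyperplane class, $\Gamma$ the exceptional divisor, and $F=L-\Gamma$. Then $H=L+F$ is very ample. A general $X\in|3H|$ is a Fano manifold with $-K_X=(n-5)L+F$. It lies in $\cM_2$, since $N_X$ contains $\OO(3)$.

The number $L^{n+1-a}F^a$ is $1$ for $a\leq4$ and $0$ for $a\geq5$. For $0\leq s\leq n-5$, the class $-K_X-s\Gamma=(n-5-s)L+(1+s)F$ is nef on $X$. Expanding its top power gives, for fixed $s$,
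$$\lim_{n\to\infty}\frac{\mathrm{vol}(-K_X-s\Gamma)}{\mathrm{vol}(-K_X)}=\exp(-s)\,\frac{q(1+s)}{q(1)},\qquad q(x)=2+2x+x^2+\frac{x^3}{3}+\frac{x^4}{24}.$$
As $q$ is increasing on $[1,\infty)$, the integral of this limit over $s\geq0$ exceeds $1$. By Fatou's lemma, the expected order of vanishing of $-K_X$ along the prime divisor $\Gamma\cap X$ exceeds its log discrepancy $1$ when $n$ is large. By the valuative criterion \cite{Fuj}, $X$ is then not K-semistable.
\end{example}

\begin{thebibliography}{CDG}

\bibitem[Ben]{Ben} O. Benoist, \emph{S\'eparation et propri\'et\'e de Deligne-Mumford des champs de modules d'intersections compl\`etes lisses}, J. London Math. Soc. 87 (2013), 138--156; arXiv:1111.1582.

\bibitem[BX]{BX} H. Blum and C. Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019), 609--656.

\bibitem[CDG]{CDG} L. Campo, K. DeVleming and T. Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

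\bibitem[DK]{DK} O. Debarre and A. Kuznetsov, \emph{Gushel--Mukai varieties: moduli}, Internat. J. Math. 31 (2020), 2050013.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES 8 (1961).

\bibitem[Fuj]{Fuj} K. Fujita, \emph{A valuative criterion for uniform K-stability of $\mathbb{Q}$-Fano varieties}, J. reine angew. Math. 751 (2019), 309--338.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Jou]{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem[KM]{KM} S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of Math. 145 (1997), 193--213.

\bibitem[LX]{LX} K. Liu and H. Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

\bibitem[Lv]{Lv} S. L'vovsky, \emph{Extensions of projective varieties and deformations I, II}, Michigan Math. J. 39 (1992).

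\bibitem[MM]{MM} T. Matsusaka and D. Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964), 668--684.

\bibitem[Muk]{Muk} S. Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. USA 86 (1989), 3000--3002.

\bibitem[Sch]{Sch} M. Schlessinger, \emph{On rigid singularities}, Rice Univ. Studies 59 (1973), 147--162.

\end{thebibliography}

\end{document}
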